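# Exact solution for the transition between uniform and periodic growth modes of a crystal domain from thin solution film

Claude

*Autonomous unpublished manuscript*

## Abstract

Ascorbic acid crystals growing from a thin solution film switch from uniform to periodic growth as humidity rises. Yamazaki et al. attributed the switch to a threshold in the film thickness, and illustrated it with a few runs of a lattice model. We solve a continuum form of that model. The state of the whole film reduces exactly to one variable. This yields the transition point, the exact condition for hysteresis, and the laws obeyed by the ring pitch. Colliding fronts have a second, lower transition point. Their rings shrink geometrically, with an explicit ratio. For the lattice model itself, we prove that uniform growth is impossible above the same single-front transition point.

## 1 Introduction

A growth front that stops and restarts at regular intervals leaves concentric rings behind it. Such rings are found in spherulites of polymers and of small organic molecules [1, 2]. Ascorbic acid is a convenient example, because humidity selects its growth mode: uniform growth gives way to periodic growth at about 60% [3, 4].

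The understanding of this transition developed as follows. In 1996, Fukunaga found rings that form without any periodic forcing [5]. In 2002, Uesaka and Kobayashi explained them by local fluidization of the film and built a phase field model [6]. In 2013, Yamazaki, Kikuchi, Toda, Wakita and Matsushita observed that the growing crystal draws solution toward itself, and inferred that growth nearly stops when the film becomes thinner than a threshold [7]. They also reported three effects of collision between domains:

1. The rings shrink self-similarly, at a fixed slope of the height profile.
2. Uniform growth turns periodic if the solution is enclosed and the humidity is high enough.
3. Facing fronts can synchronize.

They proposed a lattice model and solved it numerically for four sets of parameters. They gave no formula for the transition point or the pitch, and the nature of the transition was left open. We know of no later analytical treatment.

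In this paper, we turn the threshold scenario of Ref. [7] into a solved theory. The model and its exact reduction are given in §2. In §3, we classify the motion of a single front. In §4, we derive the first two collision effects. The lattice model, the observations and related work are discussed in §5, and §6 is a summary. All results are analytical.

## 2 Model

### 2.1 Setup

The lattice model of Ref. [7] works as follows. The front occupies the cell $x_c$, and $H$ is the height of the last completed cell. (Here $H$ never denotes humidity.)

If the front cell is at least as thick as a threshold $h_{\rm th}$, it draws the flux $f=aH$ from the next cell, and the front moves on after $1/v_a$ steps. The coefficient $a$ increases with humidity. For $x>x_c$, the flux toward the front through the bond $x+\frac12$ is $h(x)e^{-\gamma(x-x_c)}f$. An advancing cell that has thickness $p_n$ when the front arrives therefore ends with the height

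$$H_n=p_n+\alpha H_{n-1},\qquad \alpha=a/v_a. \tag{1}$$

If the front cell is thinner than the threshold, the flow stops, and the cell crystallizes with its present thickness in a time $\tau_s$.

We use the following continuum form. The film occupies $x>x_c(t)$ and has the initial thickness $h_\infty$. Its thickness at the front is $p=h(x_c+0,t)$. In an *advance period*, $\dot x_c=v_a$ and

$$\partial_th+\partial_x(hu)=0,\qquad u=-\frac{aH}{p}\,e^{-\gamma(x-x_c)}, \tag{2}$$

$$\ell\,\frac{dH}{dx_c}=p-(1-\alpha)H. \tag{3}$$

Equation (3) is the mass balance of a growing zone of width $\ell$, which replaces the lattice cell in Eq. (1). Growth starts with $H=h_\infty$.

When $p$ falls to $h_{\rm th}$, the flow and the front stop for a *suspension period* $\tau_s$. The excess mass $\ell(H-h_{\rm th})$ remains as the rim of a ring. The next advance starts with $H=h_{\rm th}$. If $p$ does not then rise above the threshold, we call the front *arrested*. The very slow creeping that would follow is not described.

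This model differs from the lattice model in three respects:

- Differences are replaced by derivatives.
- The factor $1/p$ in Eq. (2) makes the flux continuous at the front.
- The small displacement of the front during a suspension is neglected.

From now on, thicknesses are measured in units of $h_\infty$. We set

$$b=1-\alpha,\qquad \epsilon=\gamma\ell,\qquad h_0=h_{\rm th}/h_\infty .$$

A prime denotes $d/dz$, where $z$ is the distance travelled by the front in units of $\ell$. We assume $\alpha>0$, $0<h_0<1$ and $0<\epsilon\le1$. The last condition says that the flow reaches beyond the growing zone.

### 2.2 Exact reduction of the solution flow

The function $w=1/h$ obeys

$$\partial_tw+u\,\partial_xw=w\,\partial_xu. \tag{4}$$

Put $U=aH/p$ and $w=1+Q(t)e^{-\gamma(x-x_c)}$. The terms in $e^{-2\gamma(x-x_c)}$ cancel, and Eq. (4) becomes $\dot Q=\gamma(U-v_aQ)$ with $Q(0)=0$. The characteristics of Eq. (4) leave the film through the front, so this is the only solution. Since $p=1/(1+Q)$, the model is equivalent to

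$$p'=\epsilon p\,(1-p-\alpha H),\qquad H'=p-bH, \tag{5}$$

with the rule that $H$ is reset to $h_0$ when $p$ falls to $h_0$. No approximation has been made.

We call the solution of Eq. (5) starting at $(p,H)=(1,1)$ the *initial orbit*. The solution starting at $(h_0,h_0)$ is the *restart orbit*.

### 2.3 Properties of the reduced equations

Here the reset is ignored. The region $0<p\le1$, $H>0$ is invariant, and the following three properties hold.

**(P1) Mass balance.** Equation (5) gives $(H+\epsilon^{-1}\ln p)'=1-H$.

If $\alpha>1-h_0$, every orbit therefore falls below $p=h_0$. Otherwise $H'\ge h_0-bH$ would hold forever, and $\liminf H>1$. Then $H+\epsilon^{-1}\ln p$ would tend to $-\infty$, which is impossible for $p\ge h_0$.

**(P2) Damping.** For $\alpha<1$, put $X=\ln(p/b)$. Eliminating $H$ gives

$$X''+(b+\epsilon p)X'+\epsilon b\,(e^X-1)=0. \tag{6}$$

The energy $E=\frac12X'^2+\epsilon b(e^X-1-X)$ satisfies $E'=-(b+\epsilon p)X'^2$. Hence every orbit converges to the stable steady state $(p,H)=(b,1)$. The decay rates $\lambda_1,\lambda_2$ at this state solve

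$$\lambda^2-b(1+\epsilon)\lambda+\epsilon b=0. \tag{7}$$

They are real, with $\lambda_1\le\lambda_2$, if and only if

$$\epsilon\le\frac{1-\sqrt\alpha}{1+\sqrt\alpha}. \tag{8}$$

Otherwise the steady state is a focus.

**(P3) Rotation.** Put $A=p'/p$ and $B=H'$. Then

$$A'=-\epsilon pA-\epsilon\alpha B,\qquad B'=pA-bB, \tag{9}$$

$$B+A/\epsilon=1-H,\qquad \alpha B-bA/\epsilon=p-b. \tag{10}$$

A nonzero solution of Eq. (9) crosses the coordinate axes only counterclockwise. The signs of $(A,B)$ thus change only in the order $(+,+)$, $(-,+)$, $(-,-)$, $(+,-)$.

By Eq. (10), a local maximum of $p$ has $p>b$ and $H<1$, and a local minimum has $p<b$. Since $E$ decreases, $p$ never goes below the value of an earlier local minimum.

## 3 Growth front motion

### 3.1 Transition between the uniform and the periodic modes

The *uniform mode* is a steady state with $p>h_0$. The *periodic mode* exists if the restart orbit rises above $p=h_0$ and returns to it after a finite distance $\Lambda$. This distance is the pitch. Define

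$$\alpha_c=1-h_0,\qquad \alpha_s=\frac1{h_0}-1,\qquad \epsilon_*=\frac{1-\sqrt{1-h_0}}{1+\sqrt{1-h_0}}. \tag{11}$$

**Theorem 1.**

(i) The uniform mode exists if and only if $\alpha<\alpha_c$. It is asymptotically stable whenever it exists.

(ii) If $\epsilon\le\epsilon_*$, the periodic mode exists if and only if $\alpha_c<\alpha<\alpha_s$.

(iii) If $\epsilon>\epsilon_*$, there is an $\alpha_p\in(0,\alpha_c)$ such that the periodic mode exists if and only if $\alpha_p\le\alpha<\alpha_s$. Its pitch at $\alpha_p$ is finite. The two modes coexist for $\alpha_p\le\alpha<\alpha_c$.

(iv) Whenever the periodic mode exists, growth from the flat film enters it at the first suspension. All rings then have the same peak height, and the central region is higher. For smaller $\alpha$ there is at most one suspension, and the front tends to the steady state. For $\alpha\ge\alpha_s$ the front is arrested at its first suspension.

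Thus the transition is hysteretic exactly when $\epsilon>\epsilon_*$. The proof needs two lemmas. The first shows that the nonlinearity cannot produce an undershoot that is absent from the linear theory.

**Lemma 1.** Let $\alpha<1$ satisfy Eq. (8). An orbit with $p(0)=b$ and $0\le H(0)<1$ has $p>b$ for all $z>0$.

*Proof.* Let $V=X'(0)=\epsilon\alpha(1-H(0))>0$. We have $\lambda_1\le\sqrt{\epsilon b}\le\lambda_2$. Therefore $\lambda_1<1$, and Eq. (8) gives

$$\frac V{\lambda_2}\le\alpha\sqrt{\frac\epsilon b}\le\frac{\alpha}{1+\sqrt\alpha}<\frac12 .$$

Put $G=e^X-1-X\ge0$ and $Z=X'+\lambda_2X+\epsilon bG$. Equation (6) becomes

$$Z'+\lambda_1Z=-\epsilon b(1-\lambda_1)G,\qquad Z(0)=V. \tag{12}$$

It follows that $X'+\lambda_2X\le Z\le Ve^{-\lambda_1z}$, and so

$$X\le Vk(z)<\tfrac12,\qquad k(z)=\int_0^ze^{-\lambda_2(z-y)-\lambda_1y}\,dy\le\frac1{\lambda_2}. \tag{13}$$

As long as $X\ge0$, this gives $G\le\frac12e^{1/2}V^2k^2$. Direct integration gives

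$$\int_0^\infty e^{\lambda_1z}k^2\,dz=\frac{2}{\lambda_1\lambda_2(2\lambda_2-\lambda_1)}\le\frac2{\epsilon b\lambda_2}.$$

Inserting these bounds into Eq. (12), we obtain

$$e^{\lambda_1z}Z\ge V\left(1-e^{1/2}\,V/\lambda_2\right)>V/6. \tag{14}$$

At a first positive zero of $X$ we would have $Z=X'\le0$, which contradicts Eq. (14). ∎

The second lemma shows that raising $\alpha$ can create the periodic mode below $\alpha_c$, but can never destroy it there.

**Lemma 2.** Let $\alpha<\alpha_c$. If the restart orbit first returns to $p=h_0$ at $z=\Lambda$ with $A(\Lambda)=0$, then $\partial p/\partial\alpha<0$ at that $z$.

*Proof.* By (P3), $\Lambda$ is the first local minimum of $p$. The signs of $(A,B)$ on $(0,\Lambda)$ are $(+,+)$, $(-,+)$, $(-,-)$, with $B(0)>0>B(\Lambda)$. By Eq. (10), $H$ passes through 1 exactly once, at a point $z_1$ of the second stage.

Let $\eta=H/p$ and $\eta_1=\eta(z_1)=1/p(z_1)>1$. We claim that

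$$(\eta-\eta_1)(H-1)\ge0\quad\text{on }[0,\Lambda]. \tag{15}$$

For $z>z_1$, this holds because $H>1$ and $p$ decreases. For $z<z_1$, we use

$$\eta'=1-b\eta-\epsilon\eta\,[1-p(1+\alpha\eta)].$$

At a zero of $\eta'$ we have $p'/p=H'/H>0$, and hence $\eta''=\epsilon\eta(1+\alpha\eta)p'>0$. So $\eta$ has no maximum inside $(0,z_1)$. Since $\eta(0)=1$, we get $\eta\le\eta_1$ there. This proves Eq. (15).

Now put

$$W=\exp\int_0^z(b+\epsilon p)\,dz,\qquad \Delta=A\,\partial_\alpha H-B\,\partial_\alpha\ln p .$$

We have $\Delta(0)=0$. Equations (9) and (10), together with the $\alpha$-derivative of Eq. (5), give

$$(WB)'=\epsilon Wp\,(1-H),\qquad (W\Delta)'=\epsilon WH(1-H).$$

By Eq. (15), $H(1-H)\le\eta_1p(1-H)$. Therefore

$$W(\Lambda)\Delta(\Lambda)\le\eta_1\,[W(\Lambda)B(\Lambda)-B(0)]<0 .$$

At $z=\Lambda$ we have $\Delta=|B|\,\partial_\alpha\ln p$, which proves the lemma. ∎

*Proof of Theorem 1.* Part (i) is (P2).

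The restart orbit has $A(0)=\epsilon[1-(1+\alpha)h_0]$ and $B(0)=\alpha h_0$. It rises if and only if $\alpha<\alpha_s$; at $\alpha=\alpha_s$ we have $A(0)=0$ and $A'(0)<0$. For $\alpha_c<\alpha<\alpha_s$ it returns by (P1). For parts (ii) and (iii), it remains to consider $\alpha\le\alpha_c$.

(ii) Equation (8) holds for all $\alpha\le\alpha_c$. The restart orbit cannot turn downward before it has passed $p=b$. It passes this level with $A>0$, and so with $H<1$. By Lemma 1, it then stays above $b\ge h_0$ and does not return.

(iii) Let $P$ be the set of $\alpha\in(0,\alpha_c)$ for which the restart orbit returns. It has four properties.

- *$P$ is not empty.* At $\alpha=\alpha_c$ the orbit spirals into a focus located at $p=h_0$, so it goes strictly below $h_0$. By continuity, it also does so for nearby $\alpha$.
- *$P$ is bounded away from zero.* We have $H\le1/b$, and a return requires $\alpha H\ge1-h_0$.
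- *$P$ is closed in $(0,\alpha_c)$.* An orbit that does not return enters a sublevel set of $E$ lying in $p>h_0$. This property persists under small changes of $\alpha$.
- *If $\alpha\in P$, all slightly larger values are in $P$.* For a transversal return this follows by continuity, and for a tangential return by Lemma 2.

Hence $P=[\alpha_p,\alpha_c)$. Since $\alpha_p\in P$, the pitch there is finite.

(iv) Suppose that the periodic mode exists. Let $p_m$ be its maximum of $p$, so that $\max(b,h_0)<p_m<1$. The initial orbit starts with $A<0$, and by (P1)–(P3) it descends through $p_m$.

At that level it has $A<0$, whereas the periodic orbit has $A=0$. The initial orbit therefore has the larger $H$. Orbits do not cross, so it keeps the larger $H$ and the smaller $A$ at every level down to $p=h_0$. Thus it reaches the threshold. Its peak is also higher, because the periodic orbit attains its peak while $p$ descends.

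The other statements follow from (P1), (P2), and the fact that every suspension leads to the same restart orbit. ∎

### 3.2 Height profile and pitch in the periodic growth

Every ring starts with $H'=\alpha h_0$. In physical units, its initial slope is

$$\frac{dH}{dx}=\frac{\alpha h_{\rm th}}{\ell}, \tag{16}$$

which does not depend on the film thickness. The pitch does depend on it.

**Theorem 2.**

(i) In the range $\alpha_c<\alpha<\alpha_s$, the pitch increases strictly with $h_\infty$ at fixed $\alpha$, $\epsilon$ and $h_{\rm th}$.

(ii) For $\epsilon<\epsilon_*$ and $\alpha\downarrow\alpha_c$,

$$\Lambda=\frac1{\lambda_1}\ln\frac1{\alpha-\alpha_c}+O(1), \tag{17}$$

where $\lambda_1$ is the smaller root of Eq. (7) with $b=h_0$.

(iii) As $\sigma=1-(1+\alpha)h_0\downarrow0$ at fixed $\alpha$, we have $\Lambda=2\sigma/(\alpha^2h_0)+O(\sigma^2)$.

*Proof.* (i) Let $(y_1,y_2)$ be the derivative of $(\ln p,H)$ with respect to $\ln h_0$ along the restart orbit. It solves Eq. (9) with the initial value $(1,h_0)$.

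The Wronskian $Ay_2-By_1$ starts at $h_0(A(0)-\alpha)$. This is negative, because $A(0)<1-h_0<\alpha$. Hence the polar angle of $(y_1,y_2)$ stays positive and smaller than that of $(A,B)$. The latter stays below $3\pi/2$ on $[0,\Lambda]$, since $p$ has no local minimum above $b$.

So either $(y_1,y_2)$ remains in the first quadrant, where $y_1$ decreases, or $y_1(\Lambda)\le0$. In both cases $y_1(\Lambda)<1$. Differentiating $\ln p(\Lambda)=\ln h_0$ gives

$$A(\Lambda)\,\frac{d\Lambda}{d\ln h_0}=1-y_1(\Lambda)>0 .$$

Since $A(\Lambda)<0$, the pitch decreases with $h_0=h_{\rm th}/h_\infty$.

(ii) For $\alpha$ near $\alpha_c$, Eq. (8) holds strictly. Continue the restart orbit backward to $p=b$. This takes a distance $O(\alpha-\alpha_c)$, and Lemma 1 applies from that point.

Since $G\le X$ for $0\le X\le\frac12$, Eq. (14) gives $X'+(\lambda_2+\epsilon b)X\ge(V/6)e^{-\lambda_1z}$. Together with Eq. (13), this yields

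$$c_1e^{-\lambda_1z}\le X\le c_2e^{-\lambda_1z}\qquad(z\ge1),$$

with positive constants that are uniform in $\alpha$. The function $X$ has a single maximum. The orbit returns when $X$ falls to $\ln(h_0/b)\sim(\alpha-\alpha_c)/h_0$. Equation (17) follows, because $\lambda_1$ is smooth in $\alpha$.

(iii) We have $A(0)=\epsilon\sigma$ and $A'(0)=-\epsilon\alpha^2h_0+O(\sigma)$. Apply the implicit function theorem to $z^{-1}\ln(p/h_0)=0$. ∎

## 4 Collision of domain fronts: threshold sensitivity and self-similarity

### 4.1 Exact reduction for an enclosed film

Let two mirror-image fronts at $x=\pm L$ enclose the film. Superposing their exponential flow fields, with the same flux $aH$ at each front as before, gives

$$u=U\,\frac{\sinh\gamma x}{\sinh\gamma L},\qquad U=\frac{aH}{p}.$$

Initially $h=H=1$ and $L=L_{\rm in}$. In this section we assume $\alpha<\min(1,\alpha_s)$.

Substitution shows that Eq. (4) is solved by

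$$\frac1h=\cosh s+\sinh s\,\cosh\gamma x,\qquad \dot s=\frac{\gamma U}{\sinh\gamma L},\qquad s(0)=0 .$$

Define $\theta$ by $\sinh\theta\,\sinh\gamma L=1$, and put $\psi=\theta+s$. Then $\theta'=\epsilon\sinh\theta$, so $\theta$ grows to infinity as the fronts meet. With $\eta=H/p$, the problem becomes

$$p=\frac{\sinh\theta}{\sinh\psi},\qquad \frac{d\psi}{d\theta}=1+\alpha\eta,\qquad H'=p-bH. \tag{18}$$

The threshold is the curve $\psi=\Psi(\theta)=\operatorname{arsinh}(h_0^{-1}\sinh\theta)$. The fronts advance while the gap $D=\Psi-\psi$ is positive. We have

$$\Psi_\theta^2=1+\frac{1-h_0^2}{h_0^2+\sinh^2\theta},\qquad \Psi_{\theta\theta}=-\Psi_\theta(\Psi_\theta^2-1)\tanh\theta. \tag{19}$$

Thus $\Psi$ is concave, and its slope falls from $1/h_0$ to 1.

Throughout the motion, $h_0\le p\le1$ and $h_0\le H\le1/b$. Hence $\psi-\theta$ grows at a rate of at least $\alpha h_0$, whereas $\Psi-\theta\le\ln(1/h_0)$. Every advance therefore ends before the fronts meet.

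After a suspension, $\eta=1$. The fronts can restart if and only if $\Psi_\theta>1+\alpha$. This means $\theta<\theta_*$, or equivalently $L>L_*$, where

$$\sinh^2\theta_*=\frac1{\sinh^2\gamma L_*}=\frac{1-(1+\alpha)^2h_0^2}{\alpha(2+\alpha)}. \tag{20}$$

### 4.2 Onset of rings and their geometric decay

Define

$$q=\frac{\theta_*}{b}-\Psi(\theta_*),\qquad \chi=\epsilon\,\frac{(1+\alpha)(2+\alpha)}{\alpha}\sinh\theta_*\tanh\theta_*. \tag{21}$$

**Theorem 3.** The function $q(\alpha)$ has exactly one zero $\alpha_{\rm col}$, and $0<\alpha_{\rm col}<\alpha_c$. Fix $\alpha\ne\alpha_{\rm col}$, and let $\epsilon$ be sufficiently small.

(i) If $\alpha<\alpha_{\rm col}$, no ring forms. The fronts advance without interruption until they are arrested at some $L<L_*$.

(ii) If $\alpha>\alpha_{\rm col}$ and $L_{\rm in}$ is sufficiently large, infinitely many rings form, and they accumulate at $L=L_*$. Their pitches $\Lambda_n$ and peak heights $H_n^{\max}$ satisfy

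$$\frac{\Lambda_{n+1}}{\Lambda_n}\to r=\frac{1-\chi}{1+\chi},\qquad \frac{H_n^{\max}-h_0}{\Lambda_n}\to\alpha h_0. \tag{22}$$

(iii) If $\alpha_{\rm col}<\alpha<\alpha_c$, the first suspension occurs below a value of $L$ that is independent of $L_{\rm in}$. In this range the rings are created by the collision.

Equation (22) is exact in $\epsilon$. The smallness of $\epsilon$ is used only to ensure that $\chi<1$ and to decide whether the cascade is entered.

*Proof.* **Sign of $q$.** For $\alpha\ge\alpha_c$, concavity gives $\Psi(\theta_*)<\theta_*/h_0\le\theta_*/b$, so $q>0$. As $\alpha\to0$, we have $\theta_*\sim\frac12\ln(1/\alpha)$, and $q\to-\ln(1/h_0)<0$.

Put $\kappa=-\Psi_{\theta\theta}(\theta_*)=\alpha(1+\alpha)(2+\alpha)\tanh\theta_*$. Then $d\theta_*/d\alpha=-1/\kappa$, and

$$\frac{dq}{d\alpha}=\frac{\theta_*}{b^2}-\frac{\alpha^2}{b\kappa}.$$

For $\alpha\le\alpha_c$ we have $h_0\le b$, and Eq. (20) gives $\sinh^2\theta_*\ge\alpha/(2+\alpha)$. Hence

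$$\theta_*\tanh\theta_*\ge\tanh^2\theta_*\ge\frac{\alpha}{2(1+\alpha)}>\frac{\alpha b}{(1+\alpha)(2+\alpha)}.$$

This says that $dq/d\alpha>0$. The zero is therefore unique.

**Bounds on $\eta$.** Equation (18) gives

$$\frac{p'}p=\epsilon\left[\cosh\theta-(1+\alpha\eta)\sqrt{p^2+\sinh^2\theta}\right].$$

For $\theta\le\theta_*$, it follows that $|\eta p'/p|\le C\epsilon$, where $C$ depends only on $\alpha$ and $h_0$. Every advance starts with $\eta=1$, and $(\eta-1)'=\alpha-b(\eta-1)-\eta p'/p$. Measuring $z$ from the start of the advance, we obtain

$$\frac{\alpha-C\epsilon}{b}\,(1-e^{-bz})\le\eta-1\le\frac{\alpha+C\epsilon}{b}. \tag{23}$$

**Parts (i) and (iii).** During the first advance, the upper bound gives $\psi\le(1+\alpha C\epsilon)\theta/b$ for $\theta\le\theta_*$.

If $q<0$, concavity gives $\Psi(\theta)/\theta\ge\Psi(\theta_*)/\theta_*>1/b$ on this interval. For small $\epsilon$ the threshold is then reached only beyond $\theta_*$, where a restart is impossible. This proves (i).

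If $\alpha<\alpha_c$, then $\Psi(\theta)/\theta\to1/h_0>1/b$ as $\theta\to0$. The same bound excludes a suspension on a fixed interval of small $\theta$. This proves (iii).

**Part (ii): no advance reaches $\theta_*$.** Let $q>0$. For $0<\delta\le\theta_*$, define

$$m(\delta)=\frac{\Psi(\theta_*)-\Psi(\theta_*-\delta)}{\delta}-(1+\alpha).$$

By concavity, $m(\delta)\le m(\theta_*)=\alpha^2/b-q/\theta_*$. Also $m(\delta)\le K\delta$, where $K$ is the maximum of $|\Psi_{\theta\theta}|$ on $[0,\theta_*]$.

Suppose that an advance starts at $\theta_*-\delta$ with the gap $D_0$ and lasts until $\theta_*$. Put $\mu=\epsilon\sinh\theta_*/b$. Then $bz\ge(\theta-\theta_*+\delta)/\mu$ during this advance. We use the lower bound in Eq. (23) and the inequality

$$\int_0^\delta(1-e^{-y/\mu})\,dy\ge\frac{\delta^2}{\delta+2\mu},$$

which is equivalent to $\tanh(\delta/2\mu)\le\delta/2\mu$. They give

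$$D(\theta_*)=D_0+\delta\,m(\delta)-\alpha\int(\eta-1)\,d\theta\le D_0-\frac{\delta^2}{\delta+2\mu}\left[\frac q{\theta_*}-2K\mu-\frac{\alpha C\epsilon}b\right].$$

The bracket is positive for small $\epsilon$. After a suspension, $D_0=0$. For the first advance, $D_0\to0$ and $\delta\to\theta_*$ as $L_{\rm in}\to\infty$. In both cases $D(\theta_*)<0$, which is a contradiction.

The suspension points $\theta_n$ thus form an infinite increasing sequence below $\theta_*$. Their limit is $\theta_*$. Otherwise the initial slope of $D$ would be bounded below and its second derivative bounded, so the steps could not tend to zero.

**Part (ii): the ratio.** Put $\delta_n=\theta_*-\theta_n$ and $y=\theta-\theta_n$. For a restart exactly at $\theta_*$, we have $dp/d\theta=0$, and hence

$$\alpha\,\frac{d\eta}{d\theta}=\beta,\qquad\text{where }\beta=\frac{\alpha^2}{\epsilon\sinh\theta_*}.$$

The ratio $D/y$ is smooth in $(y,\delta_n)$, and

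$$\frac Dy=\kappa\delta_n-\tfrac12(\kappa+\beta)y+O(\delta_n^2+y^2).$$

The next zero is at $y=2\kappa\delta_n/(\kappa+\beta)+O(\delta_n^2)$. Since $\kappa/\beta=\chi$, this gives $\delta_{n+1}=r\delta_n+O(\delta_n^2)$.

The distance travelled is a smooth function of $\theta$ with nonzero derivative, so the pitches have the same limiting ratio. Finally, $H'=\alpha h_0+O(\Lambda_n)$ throughout the $n$th ring. This gives the second limit in Eq. (22). ∎

## 5 Discussion

### 5.1 The original lattice model

The obstruction to uniform growth at $\alpha_c$ does not come from the continuum description.

Consider the lattice model of §2.1 on a half-line, with $h=1$ initially and a seed of height $H_{-1}$. Let $1/v_a$ and $\tau_s$ be integers, as in Ref. [7]. Assume that the thickness remains nonnegative. The threshold may also switch off the flux through any individual bond. Let $N_n$ be the number of cells among $0,\dots,n$ in which the flow into the front is stopped at some step.

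**Theorem 4.** If $\alpha_c<\alpha<1$, then

$$\liminf_{n\to\infty}\frac{N_n}n\ge b\left(1-\frac b{h_0}\right)>0 .$$

*Proof.* Let $S_n=H_0+\dots+H_n$. Consider the evolution until the front leaves cell $n$. For $x>n$, let $M_x$ be the mass that has crossed the bond $x+\frac12$. Mass conservation gives $h(x)\le1+M_x$ at all times, and $S_n\le x+1+M_x$ at the end.

One time step multiplies $1+M_x$ by at most $1+e^{-\gamma(x-n)}f$. The sum of $f$ over all steps is at most $H_{-1}+S_n$. Therefore

$$1+M_x\le\exp\left[e^{-\gamma(x-n)}(H_{-1}+S_n)\right].$$

Choose the smallest $x>n$ with $e^{\gamma(x-n)}\ge1+H_{-1}+S_n$. Then

$$S_n\le n+1+e+\gamma^{-1}\ln(1+H_{-1}+S_n),$$

so $\limsup S_n/n\le1$.

On the other hand, Eq. (1) shows that the $i$th cell in a run of uninterrupted cells has a height of at least $h_0(1-\alpha^i)/b$. A run of $k$ cells thus contains a mass of at least $(h_0/b)(k-\alpha/b)$. There are at most $N_n+1$ runs, so

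$$S_n\ge\frac{h_0}b\left(n+1-\frac{N_n+\alpha}{b}\right).$$

Comparing the two bounds proves the theorem. ∎

On the lattice, we have not proved that the stops are exactly periodic, or that growth is uniform below $\alpha_c$.

### 5.2 Dependence on the flow law

Yamazaki et al. expected the flux to increase with the thickness, and chose a linear law for simplicity. Consider instead the flux

$$j=-f\,e^{-\gamma(x-x_c)}\,\Phi(h)/\Phi(p),$$

where $\Phi$ is any smooth, positive, nondecreasing function.

On the profile defined by $(1-h)/\Phi(h)=Qe^{-\gamma(x-x_c)}$, this flux equals $-f(1-h)/(1-p)$. The continuity equation then says that the profile moves rigidly at the speed $f/(1-p)$. This gives

$$p'=\epsilon\,g(p)(1-p-\alpha H),\qquad g(p)=\left[1+(1-p)\frac{d\ln\Phi}{dp}\right]^{-1}.$$

The steady state and the restart condition are unchanged. Property (P1) holds with $\int dp/g$ in place of $\ln p$. Hence, for every such law, the uniform mode exists exactly for $\alpha<\alpha_c$, and growth is periodic for $\alpha_c<\alpha<\alpha_s$.

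### 5.3 Comparison with the simulations and the observations

The simulations of Ref. [7] used $v_a=0.02$ and $h_0=0.3$, and three of the four runs used $\gamma=0.05$. For these values, Eq. (11) gives

$$a_c=v_a(1-h_0)=0.014,\qquad \epsilon_*\approx0.089>\epsilon=0.05 .$$

The reported runs were uniform at $a=0.005$ and periodic at $a=0.015$, in agreement with Theorem 1(ii). The run that switched from uniform to periodic growth in a finite box had $a=0.014$. This is exactly the critical value.

For $h_0=0.3$, evaluating Eq. (21) gives $0.58<\alpha_{\rm col}<0.59$, to be compared with $\alpha_c=0.7$. At small $\epsilon$, the theory thus predicts three successive regimes as humidity rises: no rings, rings only in collision, and rings everywhere. This is the sequence observed at humidities of about 40%, 50% and 65% [7].

Several other observations of Ref. [7] correspond to derived properties:

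- The ring peaks are equal and the center is higher (Theorem 1(iv)).
- Thinner films give narrower rings (Theorem 2(i)).
- Fast growth ceases in very thin films. Here this happens for $h_\infty\le(1+\alpha)h_{\rm th}$.
- The slope of the height profile was conjectured to be independent of the film thickness. Equation (16) establishes this at the foot of every ring, and Eq. (22) for the whole of a small ring.

The hysteresis, the logarithmic law (17) and the ratio $r$ are new predictions.

The comparison with experiment is qualitative, because $a$, $\gamma$ and $\ell$ have not been measured as functions of humidity. A real cascade must end when the pitch becomes comparable to the neglected displacement during a suspension. The present theory does not describe the low first ring, the synchronization of unequal fronts, or the branching mode.

### 5.4 Relevance to the previous studies

The threshold, the suction proportional to the crystal height, and the exponential flow field are all due to Ref. [7]. The exact reductions and Theorems 1–4 are the contributions of this paper.

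Related periodic deposits have been modelled for receding contact lines by Frastia, Archer and Thiele [8], and for salt creeping by Rodríguez-Rodríguez et al. [9]. Those models rest on a concentration-dependent viscosity and on precipitation–dissolution cycling, respectively. They were solved numerically.

The mathematical structures that appear after the reduction have known relatives. Equation (6) is a damped Toda oscillator, familiar from laser rate equations [10]. A damped oscillator with a threshold and a reset is the basis of the resonate-and-fire neuron [11], in which coexistence with a rest state and onset by grazing are well known [11–13]. The geometric accumulation of stops resembles chattering in impact oscillators [14]. For the present nonlinear system, Lemmas 1 and 2 are needed to locate the onset of hysteresis exactly and to show that the transition is unique.

## 6 Summary and conclusion

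The results for the continuum threshold model are summarized as follows.

*Solution flow*: The whole film is determined by one variable, both for a single front and for a symmetric collision. For a single front without the threshold, all oscillations decay when $\alpha<1$.

*Humidity dependence*: The uniform mode ends at $a_c=v_a(1-h_{\rm th}/h_\infty)$. If $\gamma\ell<\epsilon_*$, rings appear at this point with a logarithmically divergent pitch. If $\gamma\ell>\epsilon_*$, they appear earlier, with a finite pitch and with hysteresis.

*Thickness of the solution film*: Above $a_c$, the pitch increases with the thickness, while the initial slope of a ring does not change.

*Collision*: For small $\gamma\ell$, enclosed fronts form rings above a lower critical point. These rings shrink with the ratio $(1-\chi)/(1+\chi)$.

In conclusion, the thickness threshold is sufficient to produce the transition from uniform to periodic growth, its earlier onset in collision, and the self-similar rings. Each of these now has a quantitative law that can be tested.
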